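\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbf{X}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\lead}{\lambda_{\mathrm{lead}}}
\newcommand{\eb}{\lambda_{\mathrm{EB}}}
\newcommand{\dotc}{(G\odot e)\setminus \ell_e}
\DeclareMathOperator{\supp}{supp}

\title{Connectivity and the chromatic symmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orellana and Tom asked whether two graphs with the same chromatic symmetric function (CSF) can have connectivities that differ by more than one, and suggested that the CSF might determine the connectivity $\kappa$ approximately. We describe what the CSF says about $\kappa$ in three ranges. At the bottom, we find the leading partition in the star-basis for every graph, extending a theorem of Gonzalez, Orellana and Tomba on forests. It records the number of end-blocks. In the middle, we construct graphs on $6m+1$ vertices with equal CSFs and connectivities $2m$ and $3m$. This answers the question, and shows that the largest possible difference is linear in the number $n$ of vertices. At the top, we prove that the CSF determines $n-1-\kappa$ up to a factor of $4$, and that $4$ is best possible.
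\end{abstract}
\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a simple graph $G=(V,E)$, defined by Stanley \cite{Sta}, is
\[
\X_G=\sum_{f}\ \prod_{v\in V}x_{f(v)},
\]
where $f$ ranges over the proper colorings of $G$ by positive integers. It refines the chromatic polynomial $\chi_G(q)$, but it is not a complete invariant. It is therefore natural to ask which parameters of $G$ can be read from it. The girth can be \cite{MMW}. The degree sequence can be when $G$ is a tree \cite{MMW}, but not in general \cite{Sta,OS}.

A useful tool for such questions is the \emph{star-basis} $\{\st_\lambda\}$ of Cho and van Willigenburg \cite{CvW}. Aliste-Prieto, de Mier, Orellana and Zamora \cite{ADOZ} showed that the deletion-near-contraction relation expands $\X_G$ in this basis without cancellation. Gonzalez, Orellana and Tomba \cite{GOT} used this to find the lexicographically smallest partition that occurs in the expansion of a forest, called the \emph{leading partition}. Their idea is to attach to each forest a partition that never decreases during the recursion and stays constant along at least one branch of it. Unicyclic graphs were treated afterwards in \cite{BJLOPS}.

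This paper concerns the vertex connectivity $\kappa(G)$. Orellana and Tom \cite{OT} proved that a connected graph on $n\ge3$ vertices is $2$-connected exactly when $\st_{(2,1^{n-2})}$ occurs in $\X_G$. For every $k\geq 3$ they also gave graphs with equal chromatic symmetric functions and connectivities $k$ and $k-1$. They asked whether the difference can exceed $1$, checked that it cannot for $n\le 8$, and suggested that $\X_G$ could encode the ``approximate connectivity'' of $G$ \cite[Section 3]{OT}. For the Tutte polynomial, large differences were found by Bollob\'as, Pebody and Riordan \cite{BPR}, but that polynomial does not determine $\X_G$.

We begin by carrying the idea of \cite{GOT} over to all graphs. The right replacement for a leaf turns out to be an end-block. Theorem \ref{thm:lead} gives the leading partition of an arbitrary graph, and Theorem \ref{thm:coeff} gives its coefficient when all end-blocks are edges. Theorem \ref{thm:lead} contains both the result of \cite{GOT} on the leading partition and the $2$-connectivity criterion of \cite{OT}. It also shows that $\X_G$ determines, within a factor of $2$, how many edges must be added to make $G$ $2$-connected.

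We then answer the question of Orellana and Tom. In Theorem \ref{thm:gap} we construct, for all $2\le j<k\le 3j/2$, two graphs with the same chromatic symmetric function and connectivities $j$ and $k$. Thus $\X_G$ determines $\kappa(G)$ neither up to an additive error $o(n)$ nor up to a factor $1+o(1)$. A weaker form of their suggestion is true. Theorem \ref{thm:four} shows that $\X_G$ determines $n-1-\kappa(G)$ up to a factor of $4$, and Theorem \ref{thm:sharp} shows that this constant is optimal.

These last three theorems do not depend on Theorem \ref{thm:lead}. They use a specialization of the star-basis together with classical facts on matchings. In both constructions, a large star in the complement is exchanged for a graph of smaller maximum degree. We do not decide whether the ratio of the two connectivities can be arbitrarily large.

The paper is organized as follows. Section 2 fixes notation and states the results we quote. Section 3 recalls the deletion-near-contraction relation. Section 4 determines the leading partition. Section 5 contains the graphs with distant connectivities, and Section 6 treats highly connected graphs.

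\section{Preliminaries and definitions}

\subsection{Graph theory}
All graphs are finite and simple, and $n$ denotes the number of vertices. We write $\overline G$ for the complement, $\Delta(G)$ for the maximum degree, and $G\setminus e$ and $G/e$ for deletion and contraction. Parallel edges created by a contraction are merged. A \emph{leaf} is a vertex of degree one. An edge is a \emph{leaf-edge} if it contains a leaf, and is \emph{internal} otherwise.

The \emph{connectivity} $\kappa(G)$ is the least number of vertices whose removal leaves a disconnected graph, with $\kappa(K_n)=n-1$. A set of vertices disconnects $G$ exactly when the remaining vertices split into two nonempty sets with no edge between them. Hence, if $G$ is not complete,
\begin{equation}\label{eq:kappa}
\kappa(G)=n-\max\{s+t : s,t\ge1 \text{ and } K_{s,t}\text{ is a subgraph of }\overline G\}.
\end{equation}

A \emph{block} is a maximal subgraph that is either an edge or $2$-connected. An \emph{end-block} is a block containing at most one cut vertex of $G$. The end-blocks that are edges are exactly the leaf-edges. We call a connected subgraph $K$ with at least one edge \emph{pendant at} $c\in V(K)$ if every edge of $G$ that meets $V(K)\setminus\{c\}$ belongs to $K$. Every end-block is pendant at one of its vertices.

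\begin{lemma}\label{lem:pendant}
Every pendant subgraph $K$ of $G$ contains an end-block of $G$. If $K$ is an edge or is $2$-connected, then $K$ is an end-block.
\end{lemma}

\begin{proof}
Let $K$ be pendant at $c$. The blocks of $K$ are blocks of $G$, and a vertex of $K$ other than $c$ is a cut vertex of $G$ only if it is a cut vertex of $K$. Hence a block of $K$ farthest from $c$ in the block tree is an end-block of $G$.
\end{proof}

We also use a standard lemma, which goes back to Tutte. A proof is given in \cite[Section 3]{OT}.

\begin{lemma}\label{lem:tutte}
If $B$ is $2$-connected with at least four vertices and $e$ is an edge of $B$, then $B\setminus e$ or $B/e$ is $2$-connected.
\end{lemma}

Let $r_k(F)$ be the number of $k$-edge matchings of a graph $F$. The \emph{matching polynomial} is
\[
\mu(F)=\sum_{k\ge 0}(-1)^kr_k(F)\,x^{n-2k}.
\]
It is multiplicative over components, and for every vertex $v$ it satisfies
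\begin{equation}\label{eq:murec}
\mu(F)=x\,\mu(F-v)-\sum_{uv\in E(F)}\mu(F-u-v).
\end{equation}

\begin{theorem}[\cite{HL}; see {\cite[Chapter 6]{God}}]\label{thm:HL}
All zeros of $\mu(F)$ are real. The largest zero $\rho(F)$ satisfies $\rho(F)^2\le 4\Delta(F)$, and $\rho(F')\le\rho(F)$ for every subgraph $F'$ of $F$.
\end{theorem}

\subsection{Symmetric functions}
Let $p_\lambda$ and $\widetilde m_\lambda$ be the power sum and augmented monomial symmetric functions. Stanley \cite{Sta} proved that
\begin{equation}\label{eq:stanley}
\X_G=\sum_{A\subseteq E}(-1)^{|A|}p_{\lambda(A)}=\sum_{\pi}\widetilde m_{\lambda(\pi)}.
\end{equation}
Here $\lambda(A)$ lists the orders of the components of $(V,A)$, the second sum is over the partitions $\pi$ of $V$ into independent sets, and $\lambda(\pi)$ lists the sizes of these sets.

Let $St_k$ be the star on $k$ vertices. Put $\st_k=\X_{St_k}$ and $\st_\lambda=\st_{\lambda_1}\st_{\lambda_2}\cdots$. The $\st_\lambda$ with $\lambda\vdash n$ form a basis of the symmetric functions of degree $n$ \cite{CvW}, so we may write
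\[
\X_G=\sum_{\lambda\vdash n}c_\lambda(G)\,\st_\lambda .
\]
Let $\supp(G)=\{\lambda: c_\lambda(G)\ne0\}$. We order partitions lexicographically. The \emph{leading partition} $\lead(\X_G)$ is the smallest element of $\supp(G)$.

\section{The deletion-near-contraction relation}

The \emph{leaf-contraction} $G\odot e$ is obtained from $G/e$ by attaching a new leaf-edge $\ell_e$ at the merged vertex. The \emph{dot-contraction} $\dotc$ is $G/e$ together with an isolated vertex.

\begin{proposition}[\cite{ADOZ}]\label{prop:dnc}
For every edge $e$ of $G$,
\[
\X_G=\X_{G\setminus e}-\X_{\dotc}+\X_{G\odot e}.
\]
\end{proposition}

When $e$ is internal, we call the three graphs on the right the \emph{children} of $G$ at $e$. Each child has $n$ vertices and fewer internal edges than $G$. A graph with no internal edge is a disjoint union of stars. The next lemma is the absence of cancellation proved in \cite{ADOZ}, in the form that we need.

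\begin{lemma}\label{lem:support}
If $e$ is an internal edge, then $\supp(G)$ is the union of the supports of the children of $G$ at $e$.
\end{lemma}

\begin{proof}
Let $\iota(G)$ be the number of isolated vertices, and let $m_1(\lambda)$ be the number of ones in $\lambda$. Dot-contraction of an internal edge raises $\iota$ by one, and the other two operations preserve it. By induction on the number of internal edges, $(-1)^{m_1(\lambda)-\iota(G)}c_\lambda(G)\ge0$. Thus the three terms in Proposition \ref{prop:dnc} contribute to $c_\lambda(G)$ with the same sign.
\end{proof}

\section{The leading partition of a graph}

\begin{definition}
Divide the end-blocks of $G$ into \emph{classes} as follows. Leaf-edges with a common vertex lie in the same class, and each $2$-connected end-block is a class by itself. Let $\eta(G)=(\eta_1\ge\dots\ge\eta_s)$ list the sizes of the classes, and let $b(G)=\sum_i\eta_i$ be the number of end-blocks. The \emph{end-block partition} of $G$ is
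\[
\eb(G)=(\eta_1+1,\dots,\eta_s+1,1^{\,n-s-b(G)}).
\]
\end{definition}

The exponent is nonnegative. Indeed, a class of $k$ leaf-edges covers $k+1$ vertices, a $2$-connected end-block has at least two non-cut vertices, and these vertex sets are disjoint. For a forest, $\eb$ is the leaf component partition of \cite{GOT}. For a disjoint union of stars, it lists the orders of the stars.

\begin{example}\label{ex:stanley}
Stanley's two graphs on five vertices with equal chromatic symmetric functions \cite{Sta} are two triangles sharing a vertex, and $K_4$ minus an edge with a leaf attached at a vertex of degree two. Each has two classes of size one, so both have $\eb=(2,2,1)$.
\end{example}

\subsection{The three operations and the end-block partition}
We first show that $\eb$ cannot decrease.

\begin{lemma}\label{lem:monotone}
If $G'$ is a child of $G$, then $\eb(G')\ge\eb(G)$. Equality holds if and only if $\eta(G')=\eta(G)$.
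\end{lemma}

\begin{proof}
Let $G'$ be a child at $e$, and let $B$ be an end-block of $G$, pendant at $c$. If $e\notin B$, then $e$ has no endpoint in $V(B)\setminus\{c\}$. So $B$ survives in $G'$ as a pendant subgraph, and it is an end-block by Lemma \ref{lem:pendant}. If $e\in B$, then $B$ is $2$-connected because $e$ is internal. The operation turns $B$ into a connected subgraph with at least one edge, pendant at the image of $c$. This subgraph contains an end-block of $G'$ by Lemma \ref{lem:pendant}.

We obtain an injection from the end-blocks of $G$ to those of $G'$, and it sends each class into a single class. Write $\eta=\eta(G)$ and $\eta'=\eta(G')$, padded with zeros. The $r$ largest classes of $G$ are sent into at most $r$ classes of $G'$, so
\[
\eta_1+\dots+\eta_r\le\eta'_1+\dots+\eta'_r\qquad\text{for all } r.
\]
If $\eta\ne\eta'$, then $\eta'$ is larger at the first position where they differ. The same then holds for the end-block partitions.
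\end{proof}

Next we show that equality can always be achieved. The main case is that in which \emph{every end-block of $G$ is a leaf-edge}, and we assume this for the next two lemmas. Let $L$ be the set of leaves of $G$, let $e=uv$ be an internal edge, and let $G'$ be one of $G$, $G\setminus e$ and $G/e$. A \emph{pocket} of $G'$ is a nonempty set $Z$ of non-isolated vertices such that $Z$ has at most one neighbor outside $Z$, and neither $Z$ nor that neighbor meets $L$. The vertex set of a component of $G'[Z]$ is again a pocket.

\begin{lemma}\label{lem:pocket}
The graph $G'$ has an end-block other than the leaf-edges of $G$ if and only if it has a pocket. In particular, $G$ has no pocket.
\end{lemma}

\begin{proof}
Let $B$ be such an end-block, pendant at $c$. A vertex of $L$ lies in no block other than its leaf-edge, so $B$ avoids $L$. Hence $V(B)\setminus\{c\}$ is a pocket. Conversely, a connected pocket together with its outside neighbor, if there is one, induces a pendant subgraph that avoids $L$. Now apply Lemma \ref{lem:pendant}.
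\end{proof}

\begin{lemma}\label{lem:either}
Suppose that $G\setminus e$ has a pocket. Then one of $u$ and $v$ is adjacent to no leaf of $G$, and $G/e$ has no pocket.
\end{lemma}

\begin{proof}
Let $Z_1$ be a pocket of $G\setminus e$. It is not a pocket of $G$, and $u,v\notin L$. So, after exchanging $u$ and $v$ if necessary, we have $u\in Z_1$ and $v\notin Z_1$, and the outside neighbor of $Z_1$ in $G\setminus e$ is a vertex $c\neq v$. All neighbors of $u$ lie in $Z_1\cup\{c,v\}$, which avoids $L$. This proves the first claim.

Suppose that $Z_2$ is a connected pocket of $G/e$. If $Z_2$ contained the merged vertex, then replacing that vertex by $u$ and $v$ would give a pocket of $G$. So $Z_2$ avoids $u$ and $v$. Since $Z_2$ is not a pocket of $G$, its outside neighbors in $G$ are exactly $u$ and $v$. Hence $G\setminus e$ contains a path from $u$ to $v$ whose interior lies in $Z_2$. This path leaves $Z_1$, so it passes through $c$, and therefore $c\in Z_2$. Now $v$ is the only outside neighbor of $Z_1\cup Z_2$ in $G$. Thus $G$ has a pocket, contrary to Lemma \ref{lem:pocket}.
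\end{proof}

We return to arbitrary graphs.

\begin{lemma}\label{lem:attained}
Every graph $G$ with an internal edge has a child $G'$ with $\eta(G')=\eta(G)$.
\end{lemma}

\begin{proof}
Suppose first that $G$ has a $2$-connected end-block $B$. There are three cases.
\begin{enumerate}
\item[(a)] If $B$ has at least four vertices, take any edge $e$ of $B$. By Lemma \ref{lem:tutte}, deletion or dot-contraction of $e$ replaces $B$ by another $2$-connected end-block. The other blocks are unaffected.
\item[(b)] If $B$ is a triangle and a component of $G$, dot-contract one of its edges. Then $B$ is replaced by a component $K_2$, which is a class of size one.
\item[(c)] If $B$ is a triangle $cuv$ with cut vertex $c$, delete $cu$. Then $c$ and $v$ are both cut vertices, so $cv$ is not an end-block. The edge $uv$ is a class of size one.
\end{enumerate}

Now suppose that every end-block of $G$ is a leaf-edge, and let $e$ be any internal edge. If $G\setminus e$ has no pocket, then it has the same end-blocks and classes as $G$, by Lemma \ref{lem:pocket}. Otherwise, Lemmas \ref{lem:pocket} and \ref{lem:either} show that $G/e$ has no new end-block and that the contraction merges no two classes. In that case we take the dot-contraction.
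\end{proof}

\subsection{The leading term}

\begin{theorem}\label{thm:lead}
For every graph $G$ we have $\lead(\X_G)=\eb(G)$.
\end{theorem}

\begin{proof}
We use induction on the number of internal edges. If there are none, then $\X_G=\st_{\eb(G)}$. Otherwise, take the edge $e$ given by Lemma \ref{lem:attained}. By Lemma \ref{lem:support} and the induction hypothesis, $\lead(\X_G)$ is the minimum of $\eb(G')$ over the children $G'$ at $e$. By Lemmas \ref{lem:monotone} and \ref{lem:attained}, this minimum is $\eb(G)$.
\end{proof}

\begin{corollary}\label{cor:endblocks}
The number of end-blocks of $G$ is $n$ minus the number of parts of $\lead(\X_G)$. For each $k\ge2$, the number of vertices adjacent to exactly $k$ leaves is the multiplicity of $k+1$ in $\lead(\X_G)$. \qed
\end{corollary}

Example \ref{ex:stanley} shows that the second statement fails for $k=1$. The chromatic polynomial does not determine $b(G)$, since it is the same for all trees on $n$ vertices. A connected graph with $n\geq3$ is $2$-connected exactly when $b(G)=1$, that is, when $\eb(G)=(2,1^{n-2})$. We therefore recover the criterion of \cite{OT}.

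When this criterion fails, the leading partition estimates how far $G$ is from being $2$-connected. The exact value of the quantity in the next corollary was found by Eswaran and Tarjan \cite{ET}; we need only the easy bounds.

\begin{corollary}
Let $G$ be connected with a cut vertex, and let $a(G)$ be the least number of new edges that make $G$ $2$-connected. Then $b(G)/2\le a(G)\le b(G)-1$. Hence $\X_G$ determines $a(G)$ within a factor of $2$.
\end{corollary}

\begin{proof}
Every end-block needs a new edge at one of its non-cut vertices, which gives the lower bound. For the upper bound, choose a non-cut vertex in each end-block and join the chosen vertices by a path. If $w$ is a cut vertex of $G$, then every component of $G-w$ contains a chosen vertex. So the new graph has no cut vertex.
\end{proof}

\subsection{The leading coefficient}
Suppose again that every end-block of $G$ is a leaf-edge. Each class is then a star. Let $W$ be the set of centers of these stars, where in a component $K_2$ we choose either endpoint. Let $G^\circ$ be obtained by deleting the other vertices of the stars and making $W$ a clique. Write $(q)_k=q(q-1)\cdots(q-k+1)$. Since $G^\circ$ contains a clique on $W$, the quotient
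\[
P_G(q)=\chi_{G^\circ}(q)/(q)_{|W|}
\]
is a polynomial.

\begin{theorem}\label{thm:coeff}
If every end-block of $G$ is a leaf-edge, then the leading coefficient of $\X_G$ is $P_G(1)$.
\end{theorem}

\begin{proof}
We use induction on the number of internal edges. For a disjoint union of stars, $P_G$ is a power of $q$, so both sides equal $1$.

Now let $e=uv$ be internal and put $\lambda=\eb(G)$. By Theorem \ref{thm:lead} and Lemma \ref{lem:monotone}, a child $G'$ contributes to $c_\lambda(G)$ only if $\eta(G')=\eta(G)$. This excludes $G\odot e$, which keeps all the leaf-edges of $G$ and has a new one.

Suppose that $u,v\in W$. Contraction merges two classes, so the dot-contraction does not contribute. By Lemma \ref{lem:either}, $G\setminus e$ has no pocket. Since $(G\setminus e)^\circ=G^\circ$, the induction hypothesis applies and gives the result.

Otherwise, define $G'^\circ$ and $P_{G'}$ for $G'\in\{G\setminus e,\,G/e\}$ using the stars and centers inherited from $G$. Deletion-contraction for $\chi$ gives $P_G=P_{G\setminus e}-P_{G/e}$. By Proposition \ref{prop:dnc}, it suffices to show that the child corresponding to $G'$ has coefficient $P_{G'}(1)$ at $\lambda$.

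If $G'$ has no pocket, this is the induction hypothesis, because an isolated vertex only multiplies $P$ by $q$. Suppose that $G'$ has a connected pocket $Z$. Then $G'$ has an additional end-block, so the coefficient is $0$. The set $Z$ avoids $W$, since every center has a neighbor in $L$. Let $K$ be the pendant subgraph induced by $Z$ and its outside neighbor, if any. Then $\chi_{G'^\circ}$ is the product of $\chi_{G'^\circ-Z}$ with $\chi_K/q$ or with $\chi_K$. The first factor is divisible by $(q)_{|W|}$. The second vanishes at $q=1$, because $K$ has an edge. Hence $P_{G'}(1)=0$.
\end{proof}

\begin{example}
Let $G$ be a triangle with a leaf attached at each of two vertices. Then $\eb(G)=(2,2,1)$, $G^\circ=K_3$ and $P_G(q)=q-2$. The leading term is therefore $-\st_{(2,2,1)}$. This agrees with the expansion computed in \cite{OT},
\[
\X_G=-\st_{(2,2,1)}+\st_{(3,1,1)}+2\st_{(3,2)}-3\st_{(4,1)}+2\st_{(5)}.
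\]
\end{example}

\section{Graphs with distant connectivities}

We now turn to graphs with no cut vertex. By \eqref{eq:kappa}, a large star in $\overline G$ forces a small cut in $G$. Our plan is to remove such a star without changing $\X_G$.

\subsection{A specialization of the star-basis}
Let $\varphi$ be the ring homomorphism with $\varphi(p_1)=x$, $\varphi(p_2)=1$ and $\varphi(p_k)=0$ for $k\ge3$. By \eqref{eq:stanley}, $\varphi(\X_F)=\mu(F)$ for every graph $F$. On the generators of the star-basis it is given by
\begin{equation}\label{eq:phi}
\varphi(\st_{k+1})=x^{k+1}-kx^{k-1}.
\end{equation}

\begin{lemma}\label{lem:complement}
If $\X_{\overline F}=\X_{\overline{F'}}$, then $\varphi(\X_F)=\varphi(\X_{F'})$. The converse holds when $F$ and $F'$ are triangle-free.
\end{lemma}

\begin{proof}
The independent sets of $\overline F$ are the cliques of $F$. By \eqref{eq:stanley}, the coefficient of $\widetilde m_{(2^k,1^{n-2k})}$ in $\X_{\overline F}$ is $r_k(F)$. If $F$ is triangle-free, there are no other terms.
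\end{proof}

\subsection{The construction}
Fix $m\ge1$. We define two bipartite graphs, each with $m+1$ vertices on one side, called \emph{rows}, and $5m$ vertices on the other, called \emph{columns}.
\begin{itemize}
\item In $F_m$, each of the first $m$ rows is adjacent to the first $m$ columns, and the last row is adjacent to the other $4m$ columns. Thus $F_m=K_{m,m}\sqcup St_{4m+1}$.
\item In $F'_m$, row $i$ is adjacent to the first $d_i$ columns, where
\[
d_1=\dots=d_{m-1}=m-1,\qquad d_m=3m-1,\qquad d_{m+1}=3m.
\]
\end{itemize}
We compare them with the factorial rook polynomial of Goldman, Joichi and White \cite{GJW}.

\begin{proposition}\label{prop:rook}
We have $\varphi(\X_{F_m})=\varphi(\X_{F'_m})$.
\end{proposition}

\begin{proof}
Let $F$ be either graph, and add $y$ new columns adjacent to all rows. Let $N_F(y)$ count the matchings of the enlarged graph that cover every row. Sorting them by the number of original edges gives
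\[
N_F(y)=\sum_k r_k(F)\,(y)_{m+1-k}.
\]
The falling factorials are linearly independent, so it suffices to show that the two graphs have the same $N_F(y)$.

In $F_m$, the first $m$ rows can be matched in $(y+m)_m$ ways, and the last row has $y+4m$ neighbors. We must discard the choices in which the last row takes a new column that is already in use. Choosing that column and the row that uses it, we find $ym\,(y+m-1)_{m-1}$ such choices. Hence
\[
N_{F_m}(y)=(y+m-1)_{m-1}\bigl((y+m)(y+4m)-my\bigr)=(y+m-1)_{m-1}\,(y+2m)^2 .
\]
In $F'_m$ the neighborhoods of the rows are nested. Matching the rows in order gives
\[
N_{F'_m}(y)=\prod_{i=1}^{m+1}(y+d_i-i+1)=(y+m-1)_{m-1}\,(y+2m)^2. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gap}
Let $j$ and $k$ be integers with $2\le j<k\le 3j/2$. There are graphs $G$ and $H$ on $4k-3j+1$ vertices such that
\[
\X_G=\X_H,\qquad \kappa(G)=j,\qquad\kappa(H)=k.
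\]
Their edge-connectivities and minimum degrees are also $j$ and $k$. In particular, for every $m\geq1$ there is such a pair on $6m+1$ vertices with connectivities $2m$ and $3m$.
\end{theorem}

\begin{proof}
Put $m=k-j$, so that $j\ge 2m$. Add $j-2m$ isolated vertices to each of $F_m$ and $F'_m$, and let $G$ and $H$ be the complements of the resulting graphs. Both have $n=4m+j+1$ vertices. By Proposition \ref{prop:rook} and Lemma \ref{lem:complement}, $\X_G=\X_H$.

The largest complete bipartite subgraph of $F_m$ is the star on $4m+1$ vertices. So \eqref{eq:kappa} gives $\kappa(G)=j$.

A complete bipartite subgraph of $F'_m$ that uses one of the first $m-1$ rows has at most $(m+1)+(m-1)=2m$ vertices. One that uses only the last two rows has at most $\max\{2+(3m-1),\,1+3m\}=3m+1$ vertices, and this value is attained. Hence $\kappa(H)=n-(3m+1)=k$.

Finally, $\Delta(F_m)=4m$ and $\Delta(F'_m)=3m$, so the minimum degrees of $G$ and $H$ are $j$ and $k$. The edge-connectivity always lies between the connectivity and the minimum degree.
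\end{proof}

\begin{example}
For $m=2$, the graph $F_2$ is the disjoint union of a $4$-cycle and $St_9$, while $F'_2$ has three rows with nested neighborhoods of sizes $1$, $5$ and $6$. Their complements have $13$ vertices and connectivities $4$ and $6$. Both have chromatic symmetric function
\[
\widetilde m_{(1^{13})}+12\,\widetilde m_{(2,1^{11})}+34\,\widetilde m_{(2^2,1^9)}+16\,\widetilde m_{(2^3,1^7)}.
\]
\end{example}

\begin{remark}
The graph $\overline{F_m}$ is a ring of four cliques of orders $1,m,4m,m$. The quadratic factor in the chromatic polynomial of such a ring is well known, and rings whose chromatic roots are all integers have been studied before; see \cite{CM,DTKH}. Rook numbers were used to compare chromatic symmetric functions by Guay-Paquet \cite{GP}. What we add is a choice of parameters for which an equivalent graph has much larger connectivity.
\end{remark}

\section{Highly connected graphs}

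Define the \emph{connectivity defect} of $G$ by $\operatorname{def}(G)=n-1-\kappa(G)$. It vanishes exactly when $G$ is complete. In this section we find the best factor up to which $\X_G$ determines it.

\begin{theorem}\label{thm:four}
If $\X_G=\X_H$, then $\operatorname{def}(G)\le4\operatorname{def}(H)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:complement}, $\rho(\overline G)=\rho(\overline H)$. So it suffices to prove that every graph satisfies
\[
\operatorname{def}(G)\le\rho(\overline G)^2\le4\operatorname{def}(G).
\]
This is clear for complete graphs, so assume that $G$ is not complete. By \eqref{eq:kappa} we have $\Delta(\overline G)\le\operatorname{def}(G)$, and the upper bound follows from Theorem \ref{thm:HL}.

For the lower bound, choose a subgraph $K_{s,t}$ of $\overline G$ with $s+t-1=\operatorname{def}(G)$. Let $\theta_1,\theta_2,\dots$ be the squares of the positive zeros of $\mu(K_{s,t})$, with multiplicity. Their first two elementary symmetric functions are $r_1=st$ and $r_2=s(s-1)t(t-1)/2$. Hence
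\[
\sum_i\theta_i=st,\qquad\sum_i\theta_i^2=r_1^2-2r_2=st\,(s+t-1).
\]
Some $\theta_i$ is therefore at least $s+t-1$. By Theorem \ref{thm:HL}, so is $\rho(\overline G)^2$.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $g(n)$ be the largest value of $\kappa(H)-\kappa(G)$ over all pairs of $n$-vertex graphs with $\X_G=\X_H$. Then
\[
\left\lfloor\frac{n-1}{6}\right\rfloor\le g(n)\le\frac{3(n-1)}{4}.
\]
\end{corollary}

\begin{proof}
The lower bound is trivial for $n\le6$. For $n\geq7$, put $m=\lfloor (n-1)/6\rfloor$ and apply Theorem \ref{thm:gap} with $j=n-1-4m$ and $k=j+m$. For the upper bound, Theorem \ref{thm:four} gives
\[
\kappa(H)-\kappa(G)=\operatorname{def}(G)-\operatorname{def}(H)\le\tfrac34\operatorname{def}(G)\le\tfrac34(n-1).\qedhere
\]
\end{proof}

To show that the constant $4$ is optimal, we express the image of a star forest under $\varphi$ in terms of trees of much smaller degree. The branching numbers of these trees come from the Sylvester--Kac matrix \cite{TT}. Fix an odd integer $h$, and put $w_j=j(h+1-j)$ for $1\le j\le h$. Let $T_0$ be a single vertex. Let $T_j$ be the rooted tree whose root has $w_j$ children, each of which is the root of a copy of $T_{j-1}$.

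\begin{lemma}\label{lem:kac}
Let $\lambda=(h^2+1,(h-2)^2+1,\dots,3^2+1,2)$, and let $N=\sum_k(k^2-1)$, where $k$ runs over the odd integers from $1$ to $h$. Then
\[
\varphi(\st_\lambda)\prod_{j=1}^h\mu(T_{j-1})^{w_j}=x^N\prod_{j=0}^h\mu(T_j).
\]
\end{lemma}

\begin{proof}
Put $\mu_j=\mu(T_j)$, and let $\nu_j$ be the matching polynomial of $T_j$ with its root removed. Thus $\nu_0=1$ and $\nu_j=\mu_{j-1}^{w_j}$ for $j\geq 1$. Applying \eqref{eq:murec} at the root gives
\[
\frac{\mu_j}{\nu_j}=x-w_j\,\frac{\nu_{j-1}}{\mu_{j-1}}.
\]
Define $Q_{-1}=1$, $Q_0=x$ and $Q_j=xQ_{j-1}-w_jQ_{j-2}$. By induction, $\mu_j/\nu_j=Q_j/Q_{j-1}$. Multiplying over $j$, we obtain
\begin{equation}\label{eq:telescope}
\prod_{j=0}^h\mu_j=Q_h\prod_{j=1}^h\mu_{j-1}^{w_j}.
\end{equation}

Consider the operator $a\,\partial_b+b\,\partial_a$ on homogeneous polynomials of degree $h$ in two variables $a$ and $b$. In the basis $a^{h-j}b^j$, its matrix is tridiagonal with zero diagonal. The two entries joining positions $j-1$ and $j$ have product $w_j$. So its characteristic polynomial is $Q_h$. The polynomials $(a+b)^{h-i}(a-b)^i$, for $0\le i\le h$, are eigenvectors with eigenvalues $h-2i$. Hence $Q_h=\prod_k(x^2-k^2)$, with $k$ as in the statement. By \eqref{eq:phi}, $\varphi(\st_\lambda)=x^NQ_h$, and the lemma follows from \eqref{eq:telescope}.
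\end{proof}

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there are graphs $G$ and $H$ with $\X_G=\X_H$ and
\[
\operatorname{def}(G)>(4-\varepsilon)\operatorname{def}(H)>0.
\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<4$. Keep the notation of Lemma \ref{lem:kac}. Let $F$ be the disjoint union of the stars $St_{\lambda_i}$ and of $w_j$ copies of $T_{j-1}$ for each $1\le j\le h$. Let $F'$ be the disjoint union of $T_0,\dots,T_h$ and $N$ isolated vertices. The lemma says that $\mu(F)=\mu(F')$. By Lemma \ref{lem:complement}, the complements $G=\overline F$ and $H=\overline{F'}$ satisfy $\X_G=\X_H$.

Every complete bipartite subgraph of a forest is a star. Hence \eqref{eq:kappa} gives
\[
\operatorname{def}(G)=\Delta(F)\ge h^2,\qquad 1\le \operatorname{def}(H)=\Delta(F')\le 1+\max_j w_j=1+\frac{(h+1)^2}{4}.
\]
The ratio of these bounds tends to $4$ as $h\to\infty$.
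\end{proof}

Two questions remain open. We do not know the best constant in Corollary \ref{cor:linear}. We also do not know whether $\X_G=\X_H$ allows $\kappa(H)/\kappa(G)$ to be arbitrarily large, or even to exceed $3/2$.

\end{document}
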